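\documentclass[aps,prd,preprint,tightenlines,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{The Nucleon Contribution to Dilepton Emission Rates\\ from Spacelike Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nucleons account for much of the low-mass dilepton radiation from a hot
hadronic gas. Their contribution has so far been extrapolated to timelike
momenta with models, and models fitted to the same photoabsorption data differ
by a factor of two. We remove this model dependence at first order in the
density. For a large class of analytic mass windows, the yield is an absolutely
convergent integral, with an explicit kernel, over inclusive electron--nucleon
cross sections and one Euclidean correlator. Input errors propagate linearly
for these windows. For a sharp mass bin, an input error $\epsilon$ leaves an
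uncertainty of order $1/\ln(1/\epsilon)$, and this order cannot be improved.
\end{abstract}

\maketitle

Heavy-ion experiments find more lepton pairs below the $\rho$ peak than hadron
decays after freeze-out can supply~\cite{EXP}, and much of this radiation is
attributed to baryons. Rates that include baryons have been obtained from
hadronic many-body theory~\cite{RW}, from a density expansion with chiral
constraints~\cite{SYZ}, and from resonance and Regge descriptions of vector
meson scattering~\cite{EBEK}. The first of these is still the standard input
for comparisons with data~\cite{NOW}. Each needs a model for the coupling of a
timelike photon to the nucleon.

Steele and Zahed~\cite{SZ} showed how much that model matters. They described
photoabsorption with two different divisions of strength between the $\pi N$
background and the resonances, and found dilepton rates a factor of two apart.
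Electroproduction data have since been used to fit models of individual
transition form factors~\cite{TFF}, and QCD sum rules restrict certain
integrals of the in-medium spectral function~\cite{QSR}. Neither gives the
thermal rate without an ansatz.

Below we express the term linear in the nucleon density through spacelike
quantities alone, with no division into background and resonances. The result
is Eq.~(\ref{main}), and its error bound is Eq.~(\ref{error}). We also show
that photoabsorption by itself allows an arbitrarily large rate, and we
determine how well spacelike input fixes the yield in a sharp bin such as
$300$--$500$~MeV.

The closest earlier result is a uniqueness theorem: causality fixes the
timelike structure functions from the spacelike ones, up to a polynomial in the
photon energy~\cite{LO,GLR}. That theorem gives neither a formula for a thermal
yield nor an error estimate. Our contour rotation is modeled on
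Cottingham's~\cite{COT}, but is done at fixed velocity, a choice known from the
dispersion relations and sum rules of Refs.~\cite{LEO,CB}. It leads to
imaginary three-momenta, which Meyer and collaborators have used for the real
photon rate and the spacelike response of a plasma~\cite{MEYER}. To our
knowledge, the representation of the dilepton yield and the bounds that follow
from it are new.

The rate ${\bf R}$ of massless lepton pairs per unit four-volume is given by
the thermal correlator of the electromagnetic current~\cite{MT}. At temperature
$T$ and chemical potential $\mu$ below the nucleon mass $m$, its one-nucleon
term is~\cite{SYZ,SZ}
\begin{equation}
\frac{d{\bf R}_N}{d^4q}=\frac{4\alpha^2}{3\pi^3q^2}\,
\frac{1}{e^{q^0/T}-\xi}\int\!\frac{d^3p}{(2\pi)^3\,2E_p}\,
\frac{\im\A(p,q)}{e^{(E_p-\mu)/T}+1}\,,
\label{rate}
\end{equation}
where $\A$ is minus the trace of the forward Compton tensor,
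\begin{equation}
\A(p,q)=-i\!\int\! d^4x\,e^{iq\cdot x}\,\theta(x^0)\,
\langle p|[J^\mu(x),J_\mu(0)]|p\rangle_{\rm conn}\,.
\label{amp}
\end{equation}
Spin and isospin are averaged, and contact terms are fixed by covariance and
current conservation. For $q$ in the forward cone the retarded and time-ordered
amplitudes coincide, because no state of baryon number one has momentum $p-q$.
Expanding the retarded thermal correlator gives $\xi=1$, expanding the
time-ordered one as in Ref.~\cite{SZ} gives $\xi=-1$, and $\xi=0$ is the
Boltzmann form. We treat all three together, and write $\nu=p\cdot q/m$,
$s=(p+q)^2$ and $q^2=M^2=-Q^2$.

We use three standard properties of $\A$.
\begin{itemize}
\item[(i)] The current is a local tempered field with the hadronic spectrum of
QCD. Then $\A$ is holomorphic for $\im q$ in the open forward cone. It is
bounded there by powers of $|q|$ and of the inverse distance of $\im q$ from
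the boundary of the cone~\cite{VLA}, and it is real for imaginary $q$. For real
$q$ in the forward cone with $M<2m_\pi$, $\im\A$ is a sum of squares over
intermediate states. It is then nonnegative, and it vanishes if
$s<(m+m_\pi)^2$.
\item[(ii)] At fixed $Q^2>0$, $\A$ obeys a dispersion relation in $\nu^2$ with
one subtraction, as implied by Regge behavior~\cite{GLR}.
\item[(iii)] The spacelike input is finite at $Q=0$ and falls at large $Q$ as
the operator product expansion requires. The precise form needed is
Eq.~(\ref{norm}).
\end{itemize}
No sign is assumed for $\im\A$ above $M=2m_\pi$, where it also describes the
modification of the vector mesons.

The thermal phase space reduces to one integral over $\gamma=\nu/M=\cosh\eta$,
the Lorentz factor of the pair relative to the nucleon. Expanding both
occupation factors in Eq.~(\ref{rate}) gives exponentials $e^{-P^0/T}$ with
$P=jq+lp$ and integers $j,l\ge1$. As in the thermal average of an annihilation
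cross section~\cite{GG}, we integrate first over the two-body phase space at
fixed $P$, and then use
$\int d^3P\,e^{-P^0/T}/(2P^0)=2\pi T\sqrt{P^2}\,K_1(\sqrt{P^2}/T)$.
For any function $F(\gamma)$ this gives
\begin{gather}
\int\!\frac{d^3q}{2q^0}\frac{d^3p}{2E_p}\,e^{-(jq^0+lE_p)/T}F
=4\pi^2m^2M^2T\!\int_1^\infty\!\! d\gamma\,\sqrt{\gamma^2-1}\,
\frac{K_1(\sqrt{s_{jl}}/T)}{\sqrt{s_{jl}}}\,F\,,
\label{ps}\\
s_{jl}=P^2=l^2m^2+2jl\,m\gamma M+j^2M^2=(jM+lme^{\eta})(jM+lme^{-\eta})\,.
\label{sjl}
\end{gather}
Let $\A_\gamma(M)$ be the amplitude at $q=M(\cosh\eta,0,0,\sinh\eta)$ in the
nucleon rest frame. The mass spectrum is then
\begin{gather}
\frac{d{\bf R}_N}{dM^2}=C\int_1^\infty\! d\gamma\,\sqrt{\gamma^2-1}\;
B(M,\gamma)\,\im\A_\gamma(M)\,,\qquad C=\frac{2\alpha^2m^2T}{3\pi^4}\,,
\label{spec}\\
B(M,\gamma)=\sum_{j,l\ge1}\xi^{\,j-1}(-1)^{l-1}e^{l\mu/T}\,
\frac{K_1(\sqrt{s_{jl}}/T)}{\sqrt{s_{jl}}}\,.
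\label{B}
\end{gather}
For real $M>0$ the weight $B$ is positive, since it is an average of occupation
factors. For classical statistics only the term $j=l=1$ remains.

This weight continues to the whole half-plane $\re M\ge0$. Both factors in
Eq.~(\ref{sjl}) have a positive real part there, and for two such numbers
$\re\sqrt{uv}\ge\sqrt{\re u\,\re v}$. Also $|jM+c|^2\ge j^2|M|^2+c^2$ for
$c>0$. It follows that
\begin{equation}
\re\sqrt{s_{jl}}\ge lm+j\,\re M\,,\qquad |s_{jl}|\ge l^2m^2+j^2|M|^2\,.
\label{half}
\end{equation}
In the representation
$K_1(x)=\sqrt{2/x}\,e^{-x}\int_0^\infty du\,e^{-u}\sqrt{u}\,[1+u/(2x)]^{1/2}$,
the last factor has modulus at most $1+u/(4|x|)$. Therefore
\begin{equation}
\left|\frac{K_1(\sqrt{s_{jl}}/T)}{\sqrt{s_{jl}}}\right|
\le c_0\,|s_{jl}|^{-3/4}\,e^{-\re\sqrt{s_{jl}}/T}\,,\qquad
c_0=\sqrt{\frac{\pi T}{2}}\left(1+\frac{3T}{8m}\right).
\label{bessel}
\end{equation}
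The series (\ref{B}) thus converges absolutely, even for imaginary $M$. Its sum
is holomorphic for $\re M>0$ and continuous up to the boundary away from $M=0$,
and it obeys $|B|\le{\rm const}\,|M|^{-3/2}e^{-\re M/T}$.

The amplitude continues to the upper half-plane. If $\im M>0$, the imaginary
part of $M(\cosh\eta,0,0,\sinh\eta)$ lies in the forward cone, so
$\A_\gamma(M)$ is holomorphic by (i). To find its value at $M=iQ$, consider the
curve
\begin{equation}
q^0+q^3=z\,,\qquad q^0-q^3=-Q^2/z\,,\qquad q^1=q^2=0\,,\qquad \im z>0\,,
\end{equation}
where the superscripts label components. Both light-cone components have a
positive imaginary part, so this curve lies in the same domain of holomorphy.
The virtuality along it is $-Q^2$, and its boundary at real $z$ is the physical
region of electron scattering. Hence $\A$ restricted to the curve is the
function that obeys (ii). At $z=iQe^\eta$ the light-cone components are
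$iQe^{\pm\eta}$, which is the point $M=iQ$ at fixed $\gamma$. So
$\A_\gamma(iQ)$ is the fixed-$Q$ amplitude at $\nu=i\gamma Q$. No dispersion
relation at timelike virtuality is needed, and no anomalous threshold is
crossed.

For spacelike $q$ the absorptive part is $\im\A=2\pi\Phi$, where
$\Phi=3F_1-(1+\nu^2/Q^2)\,mF_2/\nu$ in terms of the usual structure functions.
With $\tau=Q^2/4m^2$, the Sachs form factors, and the inelastic cross sections
in Hand's convention,
\begin{equation}
\Phi(\nu,Q)=\Big(G_M^2-\frac{G_E^2}{2\tau}\Big)\,\nu\,\delta(\nu-2m\tau)
+\frac{s-m^2}{8\pi^2\alpha}\,\big(2\sigma_T-\sigma_L\big)\,,
\label{Phi}
\end{equation}
averaged over proton and neutron. At $Q=0$ the second term reproduces the
optical theorem as used in Ref.~\cite{SZ}. We subtract at $\nu=iQ$, the point
proposed in Ref.~\cite{HP}, and set $S(Q)=\A_1(iQ)$. Then (ii) reads
\begin{equation}
\A_\gamma(iQ)=S(Q)-4(\gamma^2-1)Q^2\int_0^\infty\!
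\frac{d\nu\;\nu\,\Phi(\nu,Q)}{(\nu^2+Q^2)(\nu^2+\gamma^2Q^2)}\,.
\label{disp}
\end{equation}
The elastic part of the second term is
$2(\gamma^2-1)(G_E^2-2\tau G_M^2)/[(1+\tau)(\gamma^2+\tau)]$.\footnote{A point
Dirac particle checks the signs and normalization. Its tree amplitude is
$\A_\gamma(M)=-8m^2(2\gamma^2+1)/(4m^2\gamma^2-M^2)$, so $S=-6/(1+\tau)$, and
Eq.~(\ref{disp}) holds with $G_E=G_M=1$. Insert the pole at $M=2m\gamma$ in
Eq.~(\ref{rate}), with two states in place of four. For pairs at rest it gives
the vacuum absorptive part $(M^2+2m^2)\sqrt{1-4m^2/M^2}/(4\pi)$ times minus the
occupation number at energy $M/2$, which is Pauli blocking.}

The subtraction function is a Euclidean quantity. In the conventions of
Ref.~\cite{FU}, $S(Q)=-\int_{-\infty}^{\infty}dt\,\cos(Qt)H(t)$, where $H(t)$
is the correlator of two spatial currents at zero three-momentum in a nucleon
at rest. That reference computes it in lattice QCD for the proton and the
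neutron, near the physical pion mass and for $Q^2\le2$~GeV$^2$. Under the
further hypothesis of Reggeon dominance, $S$ is itself fixed by the cross
sections~\cite{GLR}. We do not need that hypothesis.

To measure the size of the input, let $D(Q,\gamma)\ge0$ be the term subtracted
from $S$ in Eq.~(\ref{disp}), with $|\Phi|$ in place of $\Phi$. Property (iii)
is the statement that
\begin{equation}
\|\A\|\equiv\sup_{Q>0,\;\gamma\ge1}\Big(1+\frac{Q^2}{m^2}\Big)^{7/8}\,
\frac{|S(Q)|+D(Q,\gamma)}{1+y^2}<\infty\,,\qquad
y^2=\frac{(\gamma^2-1)Q^2}{Q^2+m^2}\,.
\label{norm}
\end{equation}
Each piece behaves as required. The function $S$ tends to the Thomson value at
$Q=0$ and falls as $Q^{-2}$ up to logarithms~\cite{OPE}. The elastic part of
$D$ is at most $2|G_E^2-2\tau G_M^2|/(1+\tau)$. The inelastic part is at most
$y^2$ times $4(Q^2+m^2)\int d\nu\,|\Phi|/\nu^3$. This coefficient is
proportional to the Baldin integral at $Q=0$, and is of order
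$Q^{-2}\int dx\,F_2$ at large $Q$. The exponent $7/8$ leaves room for the
logarithms.

We can now compute the yield in a mass window,
\begin{equation}
Y[w]=\int_0^\infty\! dM^2\,w(M)\,\frac{d{\bf R}_N}{dM^2}\,.
\end{equation}
We call $w$ admissible if it has the following properties. It is holomorphic
for $\re M>0$, continuous up to the imaginary axis away from $M=0$, and bounded
by a multiple of $|M|^N+|M|^{-N}$ for some $N$. It is real for $M>0$ and of one
sign near $M=0$. Finally,
\begin{equation}
\|w\|\equiv\int_0^\infty\frac{dQ}{Q}\,
\frac{|w(iQ)|}{(1+Q^2/m^2)^{5/8}}<\infty\,.
\end{equation}
One example is $w=M$, which gives the total invariant mass radiated. Another is
a Gaussian in $\ln M$ of any center and width.

The integral over $M$ may be done at fixed $\gamma$. To see this, split $w$
with a smooth cutoff near $M=0$. In the part near $M=0$ the integrand has one
sign by (i), so the order of integration is immaterial. The other part pairs
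the tempered distribution $\im\A$ with a Schwartz function of $q$, and there
the order is again immaterial.

At fixed $\gamma$, the weight $f(M)=2Mw(M)B(M,\gamma)$ and the amplitude are
both holomorphic in the first quadrant. Multiply $f$ by
$\exp[-(\sqrt{M/m}+\sqrt{m/M})/k]$ and call the product $f_k$. This factor has
modulus at most one for $\re M\ge0$, and it decays faster than any power at
zero and at infinity. By Cauchy's theorem and the bounds in (i), the integral
of $f_k\A_\gamma$ along the ray $\arg M=\theta$ is the same for all
$0<\theta\le\pi/2$. As $\theta\to0$ it tends to the boundary value of
$\A_\gamma$ paired with $f_k$. Since $f_k$ is real on the real axis and
$\A_\gamma$ is real on the imaginary axis, the imaginary parts give
\begin{equation}
\int_0^\infty\! dM\,f_k(M)\,\im\A_\gamma(M)
=\int_0^\infty\! dQ\,\big[\re f_k(iQ)\big]\,\A_\gamma(iQ)\,.
\label{rot}
\end{equation}
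On the left, $\im\A_\gamma$ vanishes for $0<M<m_\pi/\gamma$ by (i). Away from
$M=0$, $f$ and all its derivatives decay exponentially, by Cauchy's estimates.
Hence $f_k$ may be replaced by $f$ as $k\to\infty$. On the right the same
replacement follows from dominated convergence, once the integral is shown to
converge absolutely.

This convergence comes from the thermal motion of the nucleons. For static
nucleons the Boltzmann factor would turn into the pure phase
$e^{-i\gamma Q/T}$, with no damping at large $\gamma$. For the true weight, put
$a=\re\sqrt{s_{jl}}$ at $M=iQ$. Separating Eq.~(\ref{sjl}) into real and
imaginary parts gives
\begin{equation}
(a^2-l^2m^2)(a^2+j^2Q^2)=l^2m^2j^2Q^2(\gamma^2-1)\,.
\end{equation}
Since $a\ge lm$, we have $(a^2+j^2Q^2)/(l^2m^2+j^2Q^2)\le a^2/(l^2m^2)$. Hence
\begin{equation}
a\ge lm\,r\,,\qquad r^4\equiv1+\frac{(\gamma^2-1)j^2Q^2}{j^2Q^2+l^2m^2}
\ge\frac{1+y^2}{l^2}\,.
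\end{equation}
We change variables from $\gamma$ to $r$, using
$\sqrt{\gamma^2-1}\,d\gamma\le\gamma\,d\gamma=2r^3dr\,(j^2Q^2+l^2m^2)/(j^2Q^2)$.
Equations (\ref{half}) and (\ref{bessel}), together with
$j^2Q^2+l^2m^2\le j^2l^2(Q^2+m^2)$, then give
\begin{equation}
\int_1^\infty\!\! d\gamma\,\sqrt{\gamma^2-1}\,(1+y^2)
\left|\frac{K_1(\sqrt{s_{jl}}/T)}{\sqrt{s_{jl}}}\right|
\le 2c_0\,\frac{l^{5/2}I_l}{j^{3/2}}\,\frac{(Q^2+m^2)^{1/4}}{Q^2}\,,
\label{conv}
\end{equation}
where $I_l=\int_1^\infty dr\,r^7e^{-lmr/T}$. The sum over $j$ converges, and so
does the sum over $l$ with the factor $e^{l\mu/T}$. By Eqs.~(\ref{disp}) and
(\ref{norm}), $|\A_\gamma(iQ)|\le\|\A\|(1+y^2)(1+Q^2/m^2)^{-7/8}$. Therefore
\begin{gather}
C\int_0^\infty\! dQ^2\!\int_1^\infty\! d\gamma\,\sqrt{\gamma^2-1}\;
\big|w(iQ)B(iQ,\gamma)\A_\gamma(iQ)\big|\le C_1\|w\|\,\|\A\|\,,
\label{abs}\\
C_1=4Cc_0\sqrt m\;\zeta(3/2)\sum_{l\ge1}l^{5/2}e^{l\mu/T}I_l\,.
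\end{gather}
This removes the regulator in Eq.~(\ref{rot}) for almost every $\gamma$, and
allows the remaining integrals to be done in any order.

Inserting Eq.~(\ref{disp}) gives the main result. {\em Under (i)--(iii), for
every admissible window, every $T>0$ and every $\mu<m$,}
\begin{equation}
\begin{split}
Y[w]=-\frac{2\alpha^2m^2T}{3\pi^4}&\int_0^\infty\! dQ^2\int_1^\infty\!
d\gamma\,\sqrt{\gamma^2-1}\;\im\!\big[w(iQ)B(iQ,\gamma)\big]\\
&\times\left\{S(Q)-4(\gamma^2-1)Q^2\int_0^\infty\!
\frac{d\nu\;\nu\,\Phi(\nu,Q)}{(\nu^2+Q^2)(\nu^2+\gamma^2Q^2)}\right\},
\end{split}
\label{main}
\end{equation}
{\em and all integrals converge absolutely.} The temperature and the window
enter only through the first line, and the hadronic input only through the
second. The formula is linear in the input. If two sets of input differ by
$\delta S$ and $\delta\Phi$, with norm $\|\delta\A\|$, then Eq.~(\ref{abs})
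applied to the difference gives
\begin{equation}
|\delta Y[w]|\le C_1\,\|w\|\,\|\delta\A\|\,.
\label{error}
\end{equation}
In particular, a relative error $\epsilon$ in $S$ and $\Phi$ gives
$\|\delta\A\|\le\epsilon\|\A\|$. The constant $C_1$ is not optimized, and
actual errors are better propagated through the kernel of Eq.~(\ref{main})
itself.

Only the inclusive combination $2\sigma_T-\sigma_L$ appears in the inelastic
input, so it does not matter whether a given part of it is called background or
$N^*(1520)$. Any broadening or depletion of the vector mesons at first order in
the density is included as well. The spectrum itself is recovered with the
windows
\begin{equation}
w_d(M)=\frac{1}{\sqrt{2\pi}\,d}\exp\Big[-\frac{\ln^2(M/M_c)}{2d^2}\Big]\,,
\qquad \|w_d\|\le e^{\pi^2/(8d^2)}\,.
\label{gauss}
\end{equation}
If $M\,d{\bf R}_N/dM$ is bounded, then $Y[w_d]$ tends to it as $d\to0$ at every
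mass $M_c$ where it is continuous.

To see why data at $Q>0$ are needed, add to the Compton tensor the term
\begin{equation}
\lambda\,V^\mu V^\nu\,G(q^2)^2
\left[\frac1{m_*^2-(p+q)^2}+\frac1{m_*^2-(p-q)^2}\right],\qquad
V^\mu=\frac{q^2p^\mu-(p\cdot q)\,q^\mu}{m}\,,
\label{long}
\end{equation}
with $\lambda>0$, $m_*=1520$~MeV, $G=(1-q^2/\Lambda^2)^{-2}$ and
$\Lambda>m_*-m$. This is a longitudinal resonance coupling, of the kind set to
zero in Ref.~\cite{SZ}. It is conserved and crossing symmetric, and it changes
$\A$ by $\lambda q^2(\nu^2-q^2)G^2$ times the bracket. The change is
holomorphic in the domain of (i), tends to a constant at large $\nu$, and has
finite norm. It adds a positive contribution to $\sigma_L$. It leaves the real
Compton amplitude, the polarizabilities, the elastic form factors, $\sigma_T$
and $S$ as they were. Yet for $M<m_*-m\simeq580$~MeV, Eq.~(\ref{spec}) gives
\begin{equation}
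\delta\frac{d{\bf R}_N}{dM^2}
=\lambda\,\frac{\pi C}{2m}\,M^3G(M^2)^2(\gamma_*^2-1)^{3/2}B(M,\gamma_*)\,,
\qquad \gamma_*=\frac{m_*^2-m^2-M^2}{2mM}\,,
\end{equation}
which is positive and grows without bound with $\lambda$. Photon-point data,
causality and positive cross sections therefore place no upper limit on the
one-nucleon term at $M=300$--$500$~MeV.

The subtraction function is needed too. Let $g(q^2)$ be real analytic in the
plane cut along $q^2\ge4m_\pi^2$, with $g(0)=0$ and with sufficient decay at
infinity. Adding $\frac13(q^\mu q^\nu/q^2-g^{\mu\nu})\,g(q^2)$ to the Compton
tensor preserves (i)--(iii) and changes no spacelike cross section. This is the
fixed-pole ambiguity of Ref.~\cite{GLR}. Its effect is
\begin{equation}
\delta S=g(-Q^2)\,,\qquad
\delta\frac{d{\bf R}_N}{dM^2}=CB_0(M)\,\im g(M^2)\,,\qquad
B_0=\int_1^\infty\! d\gamma\,\sqrt{\gamma^2-1}\,B\,.
\label{scalar}
\end{equation}

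The same terms show that a linear error bound requires an analytic window. Take
$g=\pi^{-1}\int dM^2\varrho(M)/(M^2-q^2)$, with $\varrho$ smooth, of compact
support in $M>2m_\pi$, and obeying $\int dM^2\varrho/M^2=0$. Suppose that a
locally integrable $w$ satisfies $|\delta Y[w]|\le{\rm const}\,\|\delta\A\|$
for all such $g$. Here $\|\delta\A\|$ is the supremum norm of the continuous
function $(1+Q^2/m^2)^{7/8}g(-Q^2)$, which vanishes at infinity. By the
Hahn--Banach and Riesz theorems, $\delta Y[w]$ is the integral of this function
against a finite measure $d\omega(Q)$. Since $\varrho$ is subject to only one
linear condition,
\begin{equation}
C\,w(M)B_0(M)=\frac1\pi\int d\omega(Q)\,\frac{(1+Q^2/m^2)^{7/8}}{M^2+Q^2}
+\frac{\rm const}{M^2}
\end{equation}
for almost all $M>2m_\pi$. The right side is holomorphic throughout $\re M>0$.
Thus no rearrangement of Eq.~(\ref{main}) can give a linear bound for a window
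with an edge above $2m_\pi$.

A sharp bin $M_1<M<M_2$ can nevertheless be bounded from both sides, because
the total rate is nonnegative. Let $\chi$ be the indicator of the bin in the
variable $x=\ln(M/m)$, and let $\ell=\ln(M_2/M_1)$. For each $\kappa>0$,
Selberg's construction~\cite{VAA} gives real entire functions $b_\pm$ of
exponential type at most $\kappa$ with
\begin{equation}
b_-\le\chi\le b_+\,,\qquad \int dx\,|b_\pm-\chi|=\frac{2\pi}{\kappa}\,.
\end{equation}
These functions have been used in a similar way to bound densities of
states~\cite{MP}. The Plancherel--P\'olya inequality~\cite{BOAS} states that
$\int dx\,|b(x+ic)|\le e^{\kappa|c|}\int dx\,|b(x)|$ for such functions, and
they are bounded in horizontal strips. Hence $b_\pm$ are admissible windows,
with $\|b_\pm\|\le e^{\pi\kappa/2}(\ell+2\pi/\kappa)$.

Now compare two descriptions of the gas with the same mesonic rate and with
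nucleon amplitudes that obey (i)--(iii). Assume that both total spectra are
nonnegative, that the first obeys $M\,d{\bf R}/dM\le L$, and that their inputs
differ by $\|\delta\A\|\le\epsilon$. Write ${\bf R}[w]$ and ${\bf R}'[w]$ for
the two total yields. Then
\[
{\bf R}'[\chi]\le{\bf R}'[b_+]={\bf R}[b_+]+\delta Y[b_+]
\le{\bf R}[\chi]+\frac{2\pi L}{\kappa}+|\delta Y[b_+]|\,,
\]
and $b_-$ gives the corresponding lower bound. With Eq.~(\ref{error}),
\begin{equation}
\big|{\bf R}'[\chi]-{\bf R}[\chi]\big|
\le\inf_{\kappa>0}\left\{\frac{2\pi L}{\kappa}
+C_1\epsilon\,e^{\pi\kappa/2}\Big(\ell+\frac{2\pi}{\kappa}\Big)\right\}
\le\frac{\pi^2L+o(1)}{\ln(1/\epsilon)}
\label{bin}
\end{equation}
as $\epsilon\to0$. The last step takes
$e^{-\pi\kappa/2}=\epsilon\ln^2(1/\epsilon)$. No smoothness or upper bound was
assumed for the second spectrum, so Eq.~(\ref{bin}) limits the error of a model
by the quality of its fit to the spacelike input.

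The logarithm cannot be improved. As in other problems of Laplace
type~\cite{PIKE}, the obstruction is a rapid oscillation, and here it can be
built without violating causality or positivity. Let $2m_\pi\le M_0<M_1$, which
is possible for the bin $300$--$500$~MeV. Suppose that the first spectrum stays
away from zero above $M_0$, in the sense that $d{\bf R}/dM^2\ge\lambda_0CB_0$
there for some $\lambda_0>0$. In Eq.~(\ref{scalar}) take
\begin{equation}
g_\kappa=\lambda\,v^4e^{-v^2}\,\frac{\cos\kappa v}{\cosh(\pi\kappa/2)}\,,
\qquad q^2=-M_0^2\sinh^2v\,,\qquad |\im v|<\frac\pi2\,.
\end{equation}
Being even in $v$, this is a holomorphic function of $q^2$ in the plane cut
along $q^2\ge M_0^2$, and it is of order $q^4$ at the origin. In the strip
$|\cos\kappa v|\le\cosh(\pi\kappa/2)$. A small fixed $\lambda$ therefore gives
$|g_\kappa|\le\lambda_0$ for all $\kappa$, and the perturbed spectrum stays
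nonnegative. Spacelike momenta correspond to real $v$, so
$\|\delta\A\|\le{\rm const}\,e^{-\pi\kappa/2}$.

On the upper lip of the cut, $M=M_0\cosh u$ and $v=u-i\pi/2$, and the ratio
$\cos\kappa v/\cosh(\pi\kappa/2)$ equals $e^{i\kappa u}+O(e^{-\pi\kappa})$.
Define $h(u)=\lambda CB_0\,v^4e^{-v^2}dM^2/du$, which is smooth and nonzero for
$u>0$. If $u_1$ and $u_2$ are the edges of the bin, integration by parts gives
\begin{equation}
{\bf R}'[\chi]-{\bf R}[\chi]
=-\frac1\kappa\,\re\!\left[h(u_2)e^{i\kappa u_2}-h(u_1)e^{i\kappa u_1}\right]
+O(\kappa^{-2})\,.
\end{equation}
Since $0<u_1<u_2$, the mean square of this real part over any interval of
$\kappa$ of a fixed, sufficiently large length exceeds a positive constant. For
every small $\epsilon$ there is thus a value
$\kappa=(2/\pi)\ln(1/\epsilon)+O(1)$ for which $\|\delta\A\|\le\epsilon$ and
the bin yield changes by at least ${\rm const}/\ln(1/\epsilon)$. This matches
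Eq.~(\ref{bin}) up to a constant factor.

Broad analytic windows are therefore the practical use of Eq.~(\ref{main}). The
simplest case shows what is required of the lattice input. For classical
statistics, Eq.~(\ref{ps}) with $F=1$ gives
$B_0=e^{\mu/T}\,TK_1(m/T)K_1(M/T)/(mM)$. The rotation (\ref{rot}) with
$\gamma=1$ and $f=e^{-Mt}$ gives $\int_0^\infty dM\,e^{-Mt}\,\im\A_1=-\pi H(t)$.
We rotate the $S$ term of Eq.~(\ref{main}) back to real $M$ and use
$K_1(x)=\int_0^\infty d\eta\,\cosh\eta\,e^{-x\cosh\eta}$. For $w=M$ this term
becomes
\begin{equation}
Y_S[M]=\frac{4\alpha^2mT^2}{3\pi^3}\,e^{\mu/T}K_1(m/T)
\int_0^\infty\! d\eta\,\cosh\eta\;H'\!\Big(\frac{\cosh\eta}{T}\Big)\,.
\end{equation}
It involves the zero-temperature correlator only at Euclidean times $t\ge1/T$,
or beyond $1.3$~fm for $T=150$~MeV. The direct signal in Ref.~\cite{FU} extends
to about $0.75$~fm, and longer times are reconstructed there from $\pi N$
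states. We have not evaluated Eq.~(\ref{main}) numerically, so we do not say
which of the two rates in Ref.~\cite{SZ} is closer to the true one.

The ambiguity found by Steele and Zahed cannot be resolved at the photon point,
where the data leave the rate unbounded. Inclusive electron scattering and one
Euclidean correlator do resolve it. They give the one-nucleon yield through
Eq.~(\ref{main}), with errors that are linear for admissible windows and
logarithmic for sharp bins. Both statements are optimal in the sense shown
above.

These results concern the term linear in the nucleon density. They do not bound
the terms with two thermal nucleons, or with a thermal nucleon and a thermal
pion, so they do not establish that the gas is dilute. They do fix the
low-density limit that any many-body calculation must reproduce, which allows
effects of higher order to be separated from the choice of Compton amplitude.

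\end{document}
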